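\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper, top=3cm, bottom=3cm, left=2.5cm, right=2.5cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{maincor}[mainthm]{Corollary}
\theoremstyle{definition}
\newtheorem{de}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\cO}{\mathcal{O}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\NA}{\mathrm{NA}}
\newcommand{\JH}{(\mathcal{J}^H)^{\NA}}
\DeclareMathOperator{\ord}{ord}

\title{J-stability of surfaces by factoring flag ideals}
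\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Hattori's theorem that a polarized integral surface $(X,L)$ is $\mathrm{J}^H$-semistable if $H$ is pseudoeffective and $2\frac{H\cdot L}{L^2}L-H$ is nef, and of the decomposition formula on which it rests. After blowing up $X$, the exceptional divisor of a flag ideal splits into those of deformations to the normal cones of nested $\bQ$-divisors, and the formula becomes a telescoping sum. No covering, toroidal geometry, vanishing theorem or approximation is needed, and the proof works in every characteristic.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{Intro}

Let $(X,L)$ be a polarized variety. The non-Archimedean Mabuchi functional, whose positivity defines K-stability, is the sum of an entropy and an energy term \cite{BHJ}. Replacing $K_X$ in the latter by a $\bQ$-line bundle $H$ gives the functional $\JH$ and the notion of $\mathrm{J}^H$-stability. Lejmi and Sz\'ekelyhidi \cite{LS} introduced this notion as the algebraic counterpart of the J-equation of Donaldson \cite{D} and X.~X.~Chen \cite{xC}. They also conjectured a criterion for solvability in terms of intersection numbers on subvarieties. It was established analytically by G.~Chen \cite{G}, Datar--Pingali \cite{DP} and Song \cite{S}. On a smooth surface with $H$ ample it goes back to \cite{xC}, where the equation is reduced to Yau's theorem.

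For surfaces, Hattori \cite{Hat} found an algebraic argument, which allows $X$ to be singular and $H$ to be merely pseudoeffective. The purpose of this paper is to give a simpler proof of that result. The ground field is algebraically closed, of any characteristic.

\begin{mainthm}[Theorem \ref{surface}, cf.\ {\cite[Theorem 6.3, Proposition 7.4]{Hat}}]\label{A}
A polarized integral surface $(X,L)$ is $\mathrm{J}^H$-semistable for every pseudoeffective $\bQ$-Cartier divisor $H$ for which
\[
M=2\frac{H\cdot L}{L^2}L-H
\]
is nef. If in addition $H^2>0$, it is $\mathrm{J}^H$-stable.
\end{mainthm}

In \cite{Hat} the characteristic is zero, and the last assertion is stated for ample $H$. As in that paper, it follows that curves suffice to test stability.

\begin{maincor}[Corollary \ref{slope}, cf.\ {\cite[Corollaries 6.4 and 6.13]{Hat}}]\label{B}
On a polarized integral surface with $H$ pseudoeffective, $\mathrm{J}^H$-semistability, slope $\mathrm{J}^H$-semistability and nefness of $M$ are equivalent. If $H$ is big, so are uniform $\mathrm{J}^H$-stability, uniform slope $\mathrm{J}^H$-stability and ampleness of $M$.
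\end{maincor}

We keep Hattori's plan, which is to express $\JH$ by intersection numbers in dimension $\dim X$ and then to apply the Hodge index theorem. Almost all of the work lies in the first step. We prove it in the following form.

\begin{mainthm}[Lemma \ref{flag}, Theorem \ref{decomp}, cf.\ {\cite[Theorem 5.9]{Hat}}]\label{C}
Let $(\cX,\cL)$ be a semiample test configuration of an $n$-dimensional polarized variety $(X,L)$. After replacing $(L,\cL)$ by a multiple, there are a birational morphism $\pi\colon Y\to X$ and $\bQ$-Cartier divisors $D_0\ge\dots\ge D_r=0$ on $Y$ with the following property. Interpolate the $D_k$ piecewise linearly to $D_\lambda$, $\lambda\in[0,r]$. Then $P_\lambda=\pi^*L-D_\lambda$ is nef, and for every $\bQ$-line bundle $H$,
\[
\JH(\cX,\cL)=\frac{n}{L^n}\int_0^r\Bigl(\pi^*H\cdot P_\lambda^{n-1}-\frac{H\cdot L^{n-1}}{L^n}P_\lambda^n\Bigr)\,d\lambda .
\]
\end{mainthm}

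In \cite[\S\S3--5]{Hat} the flag ideal of the test configuration is first put in a normal form on an alteration of $X$. This takes a log resolution, Bloch--Gieseker and cyclic coverings, and a toroidal modification governed by Newton polyhedra. The formula is then obtained by counting sections as in Mumford \cite{M}, with the help of Fujita vanishing, Bertini's theorem and a perturbation of the polarization.

All of this can be replaced by one observation. The divisors $D_k$ can be read off from a single power of the flag ideal, and the exceptional divisor $E$ of the flag ideal then satisfies
\begin{equation}\label{idea}
E=\sum_{k=0}^{r-1}\min\{D_k-D_{k+1},\,F\},
\end{equation}
where $F$ is the central fibre. We remove the summands one at a time. At each step the change in the intersection numbers is computed on $Y$ by the projection formula.

Several ingredients have a history. Newton polygons of flag ideals were used by Ross and Thomas \cite[Theorem 6.4]{RT} when all coefficients are multiples of one divisor, and this was the starting point of \cite{Hat}. Along each valuation, \eqref{idea} is the factorization of a tropical polynomial into linear factors \cite{CM}. For $r=1$ our computation is the usual one for a deformation to the normal cone, as in \cite[Example 3.3]{Hat}. On complex manifolds, integral formulas like that of Theorem \ref{C} are known from the pluripotential theory of test curves, by Ross--Witt Nystr\"om \cite{RWN}, Darvas--Xia \cite{DX} and Xia \cite{X}. The sign of the integrand is the subject of the minimal slope conjecture of Datar--Mete--Song, proved for K\"ahler classes in \cite{DMS} on surfaces and by Fu \cite{Fu} in general. We use none of these results. Apart from basic algebraic geometry, the proof of Theorem \ref{A} relies only on the Hodge index theorem.

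\subsection*{Outline of this paper}
In \S\ref{Notat} we fix conventions and recall how a test configuration gives a flag ideal. We prove \eqref{idea} in \S\ref{Newton}, Theorem \ref{C} in \S\ref{Decomp}, and Theorem \ref{A} and Corollary \ref{B} in \S\ref{Surf}. In \S\ref{Alt}, which is not needed for these results, we recover Hattori's normal form on an alteration.

\section{Notations}\label{Notat}

Varieties are integral and projective. We write line bundles additively and omit pullbacks from the notation. Let $X$ be a variety of dimension $n\ge1$, let $L$ be an ample $\bQ$-line bundle and $H$ any $\bQ$-line bundle on $X$, and put
\[
\mu=\frac{H\cdot L^{n-1}}{L^n}.
\]

A \emph{semiample test configuration} $(\cX,\cL)$ consists of a flat proper $\mathbb{G}_m$-equivariant family $t\colon\cX\to\bA^1$, a linearized semiample $\bQ$-line bundle $\cL$, and an equivariant identification with $(X,L)\times\mathbb{G}_m$ over $t\ne0$. Intersection numbers are taken on the compactification over $\bP^1$ that is a product near $\infty$. They do not change under birational pullback, so we assume that $\cX$ dominates $X\times\bA^1$. On any such family, $F$ and $F_\infty$ denote the fibres over $0$ and $\infty$. We call $(\cX,\cL)$ \emph{trivial} if $\cL=L+cF$ for some $c\in\bQ$.

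\begin{de}
Put
\begin{align*}
\JH(\cX,\cL)&=\frac1{L^n}\Bigl(H\cdot\cL^n-\frac{n\mu}{n+1}\cL^{n+1}\Bigr),\\
J^{\NA}(\cX,\cL)&=\frac1{L^n}\Bigl(\cL\cdot L^n-\frac{1}{n+1}\cL^{n+1}\Bigr).
\end{align*}
We say that $(X,L)$ is \emph{$\mathrm{J}^H$-semistable} if $\JH\ge0$ on all semiample test configurations, \emph{$\mathrm{J}^H$-stable} if $\JH>0$ on the nontrivial ones, and \emph{uniformly $\mathrm{J}^H$-stable} if $\JH\ge\delta J^{\NA}$ on all of them for some fixed $\delta>0$.
\end{de}

Both functionals are unchanged by the \emph{scaling} $(L,\cL)\mapsto(mL,m\cL)$ and by the \emph{translation} $\cL\mapsto\cL+cF$.

\begin{de}
A \emph{flag ideal} is an ideal on $X\times\bA^1$ of the form
\[
\fa=\fa_0+\fa_1t+\dots+\fa_rt^r,\qquad 0\ne\fa_0\subset\dots\subset\fa_r=\cO_X,\quad r\ge1,
\]
with $\fa_i$ coherent. We extend it to $X\times\bP^1$ as the unit ideal near $\infty$. On any birational model of $X\times\bP^1$ where $\fa$ becomes invertible, we write it as $\cO(-E)$.
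\end{de}

All these models dominate the blow-up of $\fa$, so intersection numbers of $L$, $H$ and $E$ may be computed on any of them. The next lemma is standard (cf.\ \cite{M}, \cite{RT}, \cite{Od}).

\begin{lem}\label{flag}
After scaling and translation, every semiample test configuration satisfies $\cL=L-E$ for a flag ideal $\fa$ such that $L$ is a line bundle and each $L\otimes\fa_i$ is globally generated.
\end{lem}

\begin{proof}
Scale so that $\cL$, and hence $L$, is a globally generated line bundle. The module $H^0(\cX,\cL)$ is finitely generated, graded and torsion free, and inverting $t$ turns it into $H^0(X,L)[t^{\pm1}]$. So it equals $\bigoplus_iW_it^i$ for an increasing chain of subspaces $W_i\subset H^0(X,L)$, which are zero for $i\ll0$ and the whole space for $i\gg0$. Translate so that $W_{-1}=0\ne W_0$, and let $\fa_i$ be the base ideal of $W_i$. Since $\bigoplus_iW_it^i$ generates $\cL$, we have $\cL=L\otimes\fa\cO_{\cX}$.
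\end{proof}

\section{Newton Polygon and Factorization}\label{Newton}

Fix a flag ideal $\fa=\sum_{i=0}^r\fa_it^i$ and put $N=r!$.

\begin{de}\label{Dk}
For $0\le k\le r$, let
\[
\fb_k=\sum_{\substack{0\le i_1,\dots,i_N\le r\\ i_1+\dots+i_N=Nk}}\fa_{i_1}\cdots\fa_{i_N}
\]
be the coefficient of $t^{Nk}$ in $\fa^N$. Let $\pi\colon Y\to X$ be the normalized blow-up of $\fb_0\cdots\fb_r$, and define effective $\bQ$-Cartier divisors $D_k$ by $\fb_k\cO_Y=\cO_Y(-ND_k)$. Note that $D_r=0$. For $0\le k<r$ put $A_k=D_k-D_{k+1}$.
\end{de}

Valuations are real valued and trivial on the ground field. They are evaluated on ideals and $\bQ$-Cartier divisors by means of local generators at their centres.

\begin{lem}\label{polygon}
For every valuation $v$ of the function field of $X\times\bA^1$ with $v(t)\ge0$, we have $v(A_0)\ge\dots\ge v(A_{r-1})\ge0$ and
\begin{equation}\label{trop}
v(\fa)=\sum_{k=0}^{r-1}\min\{v(A_k),v(t)\}.
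\end{equation}
In particular $A_0\ge\dots\ge A_{r-1}\ge0$ on $Y$.
\end{lem}

\begin{proof}
Let $g$ be the Newton polygon, that is, the largest convex function on $[0,r]$ with $g(i)\le v(\fa_i)$ for $i=0,\dots,r$. By definition,
\[
v(D_k)=\min_{i_1+\dots+i_N=Nk}\frac{v(\fa_{i_1})+\dots+v(\fa_{i_N})}{N},
\]
and this is at least $g(k)$ by convexity. Choose an edge of the polygon lying over an interval $[i,j]$ that contains $k$. As $j-i$ divides $N$, we can take $N\frac{j-k}{j-i}$ of the indices equal to $i$ and the others equal to $j$. This choice gives the value $g(k)$. Hence $v(D_k)=g(k)$.

By convexity the numbers $v(A_k)=g(k)-g(k+1)$ are nonincreasing, and the last of them is $v(D_{r-1})\ge0$. A linear function has the same minimum on a finite set as on its convex hull, so
\[
v(\fa)=\min_i\bigl(v(\fa_i)+iv(t)\bigr)=\min_k\bigl(g(k)+kv(t)\bigr)
=\min_{0\le k\le r}\Bigl(\sum_{l<k}v(t)+\sum_{l\ge k}v(A_l)\Bigr).
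\]
Since the $v(A_l)$ are nonincreasing, this is \eqref{trop}. For the last assertion take $v=\ord_{\Gamma\times\bA^1}$, where $\Gamma$ runs over the prime divisors of $Y$.
\end{proof}

Let $\cY$ be the normalized blow-up of $Y\times\bP^1$ along the product of $\fa$ and the ideals
\[
\mathfrak{c}_k=\cO(-NA_k)+\cO(-NF),\qquad 0\le k<r.
\]
It agrees with $Y\times\bP^1$ away from $t=0$. Define $\bQ$-Cartier divisors $E_k$ by $\mathfrak{c}_k\cO_{\cY}=\cO_{\cY}(-NE_k)$. Thus $E_k=\min\{A_k,F\}$, the minimum being taken coefficientwise on $\cY$.

\begin{prop}\label{factor}
On $\cY$ the following hold.
\begin{itemize}
\item[(1)] $E=E_0+\dots+E_{r-1}$.
\item[(2)] For $k\le l$, the effective divisors $F-E_k$ and $A_l-E_l$ have disjoint supports.
\item[(3)] The cycle $F-E_k$ pushes forward to $[Y]$ under $\cY\to Y$.
\end{itemize}
\end{prop}

\begin{proof}
(1) Both sides are supported on $F$. Apply \eqref{trop} to the order of vanishing along each component of $F$.

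(2) Dividing $\mathfrak{c}_l\cO_{\cY}$ by a local generator shows that local equations of $N(F-E_l)$ and $N(A_l-E_l)$ generate the unit ideal. So these two divisors are disjoint. Moreover $0\le F-E_k\le F-E_l$, because $A_k\ge A_l$.

(3) The fibre $F$ pushes forward to $[Y]$. No component of $E_k$ dominates $Y$, because $0\le E_k\le A_k$.
\end{proof}

\section{The Decomposition Formula}\label{Decomp}

For $0\le k<r$ and $u\in[0,1]$ put $D_{k+u}=(1-u)D_k+uD_{k+1}$. For $\lambda\in[0,r]$ put $P_\lambda=L-D_\lambda$. Together with Lemma \ref{flag}, the following gives Theorem \ref{C}.

\begin{thm}\label{decomp}
Let $\fa$ be any flag ideal and $\cL=L-E$. For $0\le d\le n$,
\begin{equation}\label{sum}
H^{n-d}\cdot\cL^{d+1}=\sum_{k=0}^{r-1}\sum_{j=0}^{d}H^{n-d}\cdot\bigl(P_k^j\cdot P_{k+1}^{d-j}-L^d\bigr),
\end{equation}
where the right-hand side is computed on $Y$. Consequently
\begin{equation}\label{integral}
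\JH(\cX,\cL)=\frac{n}{L^n}\int_0^r\bigl(H\cdot P_\lambda^{n-1}-\mu P_\lambda^n\bigr)\,d\lambda .
\end{equation}
If $L$ is a line bundle and all $L\otimes\fa_i$ are globally generated, then all $P_\lambda$ are nef.
\end{thm}

\begin{proof}
On $\cY$ put $\cL_k=L-\sum_{l\ge k}E_l$ and $R_k=F-E_k$. Then $\cL_r=L$, and $\cL_0=\cL$ by Proposition \ref{factor}(1). We also have
\[
\cL_k-\cL_{k+1}=-E_k\sim_{\bQ}R_k-F_\infty,\qquad \cL_k-P_k=\sum_{l\ge k}(A_l-E_l).
\]
By Proposition \ref{factor}(2), $\cL_k$ and $\cL_{k+1}$ restrict to $P_k$ and $P_{k+1}$ on the support of $R_k$. On $F_\infty\cong Y$ both restrict to $L$. Hence Proposition \ref{factor}(3) and the projection formula give
\begin{align*}
H^{n-d}\cdot\bigl(\cL_k^{d+1}-\cL_{k+1}^{d+1}\bigr)
&=\sum_{j=0}^dH^{n-d}\cdot\cL_k^j\cdot\cL_{k+1}^{d-j}\cdot(R_k-F_\infty)\\
&=\sum_{j=0}^dH^{n-d}\cdot\bigl(P_k^j\cdot P_{k+1}^{d-j}-L^d\bigr).
\end{align*}
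Sum over $k$. The term $H^{n-d}\cdot\cL_r^{d+1}$ vanishes, since its $n+1$ factors come from $X$. This proves \eqref{sum}.

By the identity $\sum_{j=0}^dx^jy^{d-j}=(d+1)\int_0^1((1-u)x+uy)^d\,du$, the right-hand side of \eqref{sum} equals $(d+1)\int_0^rH^{n-d}\cdot(P_\lambda^d-L^d)\,d\lambda$. The cases $d=n-1$ and $d=n$ now give \eqref{integral}, because $H\cdot L^{n-1}=\mu L^n$.

Finally, if all $L\otimes\fa_i$ are globally generated, then so is $L^{\otimes N}\otimes\fb_k$, and hence so is $NP_k$. Each $P_\lambda$ is a convex combination of two of the $P_k$.
\end{proof}

\section{J-Stability for Surfaces}\label{Surf}

In this section $n=2$ and $M=2\mu L-H$. Note that $M^2=H^2$. Expanding $P_\lambda=L-D_\lambda$ turns \eqref{integral} into
\begin{equation}\label{two}
\JH(\cX,\cL)=\frac{2}{L^2}\int_0^r\bigl(M\cdot D_\lambda-\mu D_\lambda^2\bigr)\,d\lambda .
\end{equation}

\subsection{Proof of the main theorem}
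We use the Hodge index theorem in the following form. If $B$ is an $\bR$-Cartier divisor on an integral projective surface and $B^2>0$, then the intersection form is negative definite on the numerical classes orthogonal to $B$. See \cite[V, Theorem 1.9 and Remark 1.9.1]{Ha}; the singular case follows by pulling back to a resolution \cite{Lip}. The next inequality is a rearrangement of an estimate in the proof of \cite[Proposition 6.1]{Hat}.

\begin{lem}\label{hodge}
If $H^2\ge0$, then every $\bR$-Cartier divisor $D$ on $Y$ satisfies
\[
(M\cdot D)(H\cdot D)\ge\mu^2(L^2)(D^2).
\]
\end{lem}

\begin{proof}
Let $H_\perp$ and $D_\perp$ be the components of $H$ and $D$ orthogonal to $L$. Then $H=\mu L+H_\perp$ and $M=\mu L-H_\perp$, and the hypothesis reads $-H_\perp^2\le\mu^2L^2$. The Cauchy--Schwarz inequality on $L^\perp$ gives $(H_\perp\cdot D_\perp)^2\le-\mu^2(L^2)(D_\perp^2)$. Therefore
\begin{align*}
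(M\cdot D)(H\cdot D)&=\mu^2(L\cdot D)^2-(H_\perp\cdot D_\perp)^2\\
&\ge\mu^2\bigl((L\cdot D)^2+(L^2)(D_\perp^2)\bigr)=\mu^2(L^2)(D^2).\qedhere
\end{align*}
\end{proof}

\begin{thm}\label{surface}
If $H$ is pseudoeffective and $M$ is nef, then $(X,L)$ is $\mathrm{J}^H$-semistable. If also $H^2>0$, then it is $\mathrm{J}^H$-stable.
\end{thm}

\begin{proof}
Scaling $L$ does not change $M$, so it suffices to consider a test configuration as in Lemma \ref{flag}. We have $\mu\ge0$ and $H^2=M^2\ge0$. Let $D=D_\lambda$. Since $D$ is effective, $M\cdot D\ge0$. Since $L-D$ is nef and $H$ remains pseudoeffective on $Y$, we have $H\cdot D\le H\cdot L=\mu L^2$. Lemma \ref{hodge} now yields
\[
\mu^2D^2\le\mu\,M\cdot D.
\]
Thus $M\cdot D-\mu D^2\ge0$ if $\mu>0$, and the same is clear if $\mu=0$. So the integrand of \eqref{two} is nonnegative, which proves semistability.

Now let $H^2>0$. Then $\mu>0$ by the Hodge index theorem. If the test configuration is nontrivial, then $\fa_0\ne\cO_X$, and so $D_0\ne0$. Let $k$ be the last index with $D_k\ne0$. At $\lambda=k+1-u$, with $0\le u\le1$, the integrand equals $uM\cdot D_k-\mu u^2D_k^2$. Either $M\cdot D_k>0$, or $M\cdot D_k=0$. In the second case $D_k^2<0$, because $M^2>0$ and a nonzero effective divisor is not numerically trivial. In both cases the integrand is positive for small $u>0$.
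\end{proof}

\subsection{Slope stability and reducible surfaces}
\emph{Slope} semistability and \emph{uniform slope} stability are defined by testing only the semiample configurations $\cL=L-cE$, where $c\in\bQ_{>0}$ and $\fa=I_C+(t)$ for an integral curve $C\subset X$.

All our stability notions make sense for a reduced projective scheme of pure dimension two, with pseudoeffectivity and bigness understood componentwise. We prove Corollary \ref{B} in this setting, which includes the deminormal surfaces of \cite{Hat}.

\begin{cor}\label{slope}
Let $(X,L)$ be a polarized reduced scheme of pure dimension two, and assume that $(H\cdot L\cdot X_i)/(L^2\cdot X_i)=\mu$ for every irreducible component $X_i$. If $H$ is pseudoeffective (resp.\ big), the following are equivalent.
\begin{itemize}
\item[(1)] $(X,L)$ is $\mathrm{J}^H$-semistable (resp.\ uniformly $\mathrm{J}^H$-stable).
\item[(2)] $(X,L)$ is slope $\mathrm{J}^H$-semistable (resp.\ uniformly slope $\mathrm{J}^H$-stable).
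\item[(3)] $M$ is nef (resp.\ ample).
\end{itemize}
\end{cor}

\begin{proof}
We begin with semistability. By the assumption on the $X_i$, the quantity $(L^2)\JH$ is the sum of the corresponding quantities for the components. So (3)$\Rightarrow$(1) follows from Theorem \ref{surface}, and (1)$\Rightarrow$(2) holds by definition.

Assume (2), and let $\fa=I_C+(t)$. For small rational $c>0$, the bundle $L-cE$ is ample over $\bA^1$. Apply \eqref{two} on each component, with $r=1$ and polarization $c^{-1}L$. This gives
\[
(L^2)\JH(\cX,L-cE)=c^2\,M\cdot D_0-\tfrac23c^3\mu D_0^2,
\]
where $D_0$ is the divisor cut out by $I_C$ on the normalized blow-up of $X$ along $C$. It pushes forward to a positive multiple of $C$. Letting $c\to0$, we get $M\cdot C\ge0$.

For the uniform version we use the standard comparison
\[
\tfrac1nJ^{\NA}\le(\mathcal{J}^L)^{\NA}\le nJ^{\NA}
\]
of nonnegative functionals on semiample test configurations. This is \cite[Proposition 7.8]{BHJ}, applied to the normalized components; there $(\mathcal{J}^L)^{\NA}$ is written $I^{\NA}-J^{\NA}$. As $\JH$ is linear in $H$, uniform (slope) $\mathrm{J}^H$-stability is therefore equivalent to (slope) $\mathrm{J}^{H-\epsilon L}$-semistability for all small rational $\epsilon>0$. For such $\epsilon$ the class $H-\epsilon L$ is pseudoeffective, and replacing $H$ by it replaces $M$ by $M-\epsilon L$. So the semistable case applies.
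\end{proof}

\section{The Normal Form on an Alteration}\label{Alt}

Hattori's structure theorem for flag ideals \cite[Theorem 5.1]{Hat} also follows from Lemma \ref{polygon}. The covering serves only to clear the denominators of the $D_k$.

\begin{prop}\label{alteration}
Assume that the characteristic is zero, and let $\fa$ be a flag ideal on an $n$-dimensional polarized variety $(X,L)$. There is a generically finite surjection $X'\to Y$ from a smooth variety on which all $D_k$ are Cartier, $\fa_0\cO_{X'}=\cO(-D_0)$, and $D_0$ has simple normal crossing support. Moreover:
\begin{itemize}
\item[(1)] The integral closure of $\fa\cO_{X'\times\bA^1}$ is $\fa'=\sum_{k=0}^r\cO(-D_k)t^k$.
\item[(2)] For $m\ge1$, $0\le j<r$ and $0\le i\le m$, the coefficient of $t^{mj+i}$ in $(\fa')^m$ is $\cO(-(m-i)D_j-iD_{j+1})$.
\item[(3)] If $L-E$ is semiample over $\bA^1$, then so is its pullback to the blow-up of $\fa\cO_{X'\times\bA^1}$, and $L-D_0$ is nef.
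\end{itemize}
\end{prop}

\begin{proof}
Choose equations for all $ND_k$ on a finite open cover of $Y$, and adjoin an $N$-th root of each to the function field. On the normalization of $Y$ in this extension the $D_k$ are Cartier. Let $X'$ be a projective log resolution of $\fa_0$ on this normalization \cite{Hi}. Since $\fb_0=\fa_0^N$, we have $\fa_0\cO_{X'}=\cO(-D_0)$.

For Cartier divisors $B_0\ge\dots\ge B_{p-1}\ge0$, multiplying out gives
\[
\prod_{l=0}^{p-1}\bigl(\cO(-B_l)+(t)\bigr)=\sum_{k=0}^p\cO(-B_k-\dots-B_{p-1})\,t^k .
\]
Hence $\fa'=\prod_k(\cO(-A_k)+(t))$. The same identity with each $A_k$ repeated $m$ times proves (2).

Let $U\subset X'$ be an affine open set. A function $f=\sum f_kt^k$ on $U\times\bA^1$ is integral over $\fa$ if and only if $v(f)\ge v(\fa)$ for all discrete valuations $v$ centred on $U\times\bA^1$ \cite[Theorem 6.8.3]{HS}. By \eqref{trop} we have $v(\fa')=v(\fa)$, so $\fa'$ lies in the integral closure. Conversely, let $f$ be integral over $\fa$, and fix $k<r$ and a prime divisor $\Gamma\subset U$. Put $s=\ord_\Gamma A_k$, and consider the valuation $v(\sum g_it^i)=\min_i(\ord_\Gamma g_i+is)$. By \eqref{trop},
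\[
\ord_\Gamma f_k+ks\ge v(f)\ge v(\fa)=ks+\ord_\Gamma D_k .
\]
Thus $f_k\in\cO(-D_k)$, which proves (1).

The first assertion of (3) is clear. By Proposition \ref{factor}, some component of $F-E_0$ maps onto $Y$, and on it $L-E$ restricts to the pullback of $L-D_0$. This component lies in the central fibre, where $L-E$ is nef. Hence $L-D_0$ is nef.
\end{proof}

Pulling back to $X'$ multiplies every term on the right of \eqref{sum} by the degree of $X'\to X$. The cases $d=n-1$ and $d=n$ of \eqref{sum} then give the decomposition formula in the form stated in \cite[Theorem 5.9]{Hat}.

\end{document}
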